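\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
\theoremstyle{change}
\newtheorem{definition}{Definition:}[section]
\newtheorem{proposition}[definition]{Proposition:}
\newtheorem{theorem}[definition]{Theorem:}
\newtheorem{lemma}[definition]{Lemma:}
{\theorembodyfont{\rmfamily}
\newtheorem{remark}[definition]{Remark:}
\newtheorem{example}[definition]{Example:}}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hspace*{\fill}$\Box$\medskip}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
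\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\inner}{\operatorname{int}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\WC}{\mathcal{W}}
\newcommand{\ZC}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Control sets on homogeneous spaces:\\ finiteness, classification and controllability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a control system on a connected $n$-manifold whose vector fields are complete, satisfy the rank condition and generate a finite dimensional Lie group $G$. We prove that it has at most $2^nm(G)$ control sets with nonempty interior, where $m(G)$ is the number of components of a minimal parabolic subgroup of the semisimple quotient of $G$. The bound is attained, it gives $4^n$ for matrix groups, and infinitely many control sets can occur whenever $m(G)=\infty$. If $G$ is reductive and its semisimple part has finite center, we classify these control sets, together with their order, on every homogeneous space of $G$, and we give a necessary and sufficient condition for controllability. Both answers depend on the system only through its cone of Floquet exponents.
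\end{abstract}

\textbf{Key words:} control sets, periodic points, homogeneous spaces, semigroups

\textbf{2020 Mathematics Subject Classification: 93B05, 93B27, 22F30, 20M20}

\section{Introduction}

Linear systems on Lie groups, bilinear and affine systems, and Riccati equations on Grassmannians share one feature: their vector fields are complete and generate a finite dimensional Lie algebra. Under the rank condition the state space of such a system is a homogeneous space $G/H$, and Jouan's Equivalence Theorem \cite{J} identifies the control-affine systems of this kind with the linear systems on Lie groups and homogeneous spaces. A basic problem is to describe their control sets.

Two situations have been studied in depth. For a linear system on a Lie group, the control sets are governed by the stable, central and unstable subgroups of the drift \cite{AD17,ADJZ,ADZ,DS,DS2}. In particular, Ayala and Da Silva \cite{AD} showed that a control set around the identity is swept out by the trajectories from the central subgroup to itself, and is bounded exactly when that subgroup is compact. On the flag manifolds of a semisimple group, San Martin and Tonelli \cite{ST95} parametrized the control sets by the Weyl group, and their order was found in \cite{SMo}. There are extensions to compact homogeneous spaces \cite{BR}, regular adjoint orbits \cite{RSV} and maximal compact subgroups \cite{PS1,PS2}. Other spaces have been treated one at a time \cite{ADT,CSS,DDK} and, to our knowledge, no general finiteness theorem was available. As for controllability on $G/H$ with $G$ semisimple, a necessary condition was given in \cite{ST99}. It was shown in \cite{SM98} to be sufficient for compression semigroups, under an additional assumption.

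Here we treat all homogeneous spaces at once, by comparing the stable and unstable directions of different periodic trajectories. The isotropy group $H$ is any closed subgroup, for instance an infinitely generated discrete one, and no local controllability is assumed. Our main result is that the number of control sets with nonempty interior is at most
$$2^{\dim G/H}\,m(G),$$
where $m(G)$ counts the components of a minimal parabolic subgroup of $G$ modulo its radical. The bound is sharp, and $m(G)<\infty$ is exactly the condition under which all systems with group $G$ have finitely many such control sets (Theorem \ref{finitecontrol}).

For reductive groups we obtain a full description (Theorem \ref{redcontrol}). The Floquet exponents of the system span a convex cone. This cone determines stable, central and unstable subgroups $G^-,G^0,G^+$, as the drift does for a linear system, and a set of central points in $G/H$. The control sets with nonempty interior correspond to the closures of the $G^+G^0$-orbits of the central points, and reachability corresponds to inclusion. The system is controllable if and only if a central point exists and $H$ acts minimally on two flag manifolds determined by the cone. This answers the transitivity question of \cite{SM98,ST99} for every semigroup with nonempty interior and every closed subgroup.

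The text is arranged in three further sections. Section 2 translates the problem into the language of open semigroups and collects the Lie theory we need. Section 3 deals with reductive groups, on which the general case rests. In Section 4 we prove the bound for arbitrary groups, state the results for control systems, and end with examples.

\subsection*{Notations}

Lie algebras are denoted by the corresponding gothic letters, the identity element by $e$, and the identity component of a Lie group $H$ by $H_e$. Connected Lie subgroups need not be closed. For $Z\in\fg$ we put $C(Z):=\{g\in G:\Ad(g)Z=Z\}$. An {\it open semigroup} is a nonempty open subset of $G$ closed under products. An action is {\it minimal} if all its orbits are dense.

\section{Preliminaries}

We fix the setting and prove two lemmas valid in every connected Lie group.

\subsection{Systems and semigroups}

On a connected manifold $X$ of dimension $n$, consider the system
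\begin{equation}
\dot x(t)=f_{u(t)}(x(t)),\qquad u(t)\in\Omega, \tag{$\Sigma$}
\end{equation}
where $\Omega$ is any set and the controls are piecewise constant. {\it We always assume that the vector fields $f_u$ are smooth and complete, and that the Lie algebra they generate is finite dimensional and spans every tangent space.} By Palais' theorem \cite{Pa} there are a connected Lie group $G$ acting transitively on $X$ and generators $Y_u$ of $\fg$ such that the flow of $f_u$ is $x\mapsto\exp(tY_u)x$. We call any such $G$ a {\it group of} $\Sigma$. The transformation group generated by the flows is one, and so are its connected coverings.

Let $\SC$ be the semigroup generated by the elements $\exp(tY_u)$, $t\geq0$, so that $\SC x$ is the set reachable from $x$. Its interior $S$ is an open semigroup, with $e\in\cl S$ and $\SC S\cup S\SC\subset S$ (see \cite{JS}). Moreover $S$ is connected: for $s_1,s_2\in S$, the connected subsets $s_1\SC\ni s_1$ and $\SC s_2\ni s_2$ of $S$ both contain $s_1s_2$.

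A {\it control set} is a nonempty set $\CC\subset X$, maximal with the properties that (i) from each point of $\CC$ some trajectory stays in $\CC$ for all positive times, and (ii) $\CC\subset\cl(\SC x)$ for all $x\in\CC$. Distinct control sets are disjoint, and every nonempty set with these two properties lies in a control set \cite[Chapter 3]{CK}.

\begin{definition}
Let $S\subset G$ be any open semigroup and $H\subset G$ any subgroup. A point $x\in G/H$ is {\it periodic} if $x\in Sx$, and then $Sx\cap S^{-1}x$ is its {\it core}. A core $D'$ is {\it reachable} from a core $D$ if $D'\subset SD$. The semigroup is {\it transitive} if $Sx=G/H$ for all $x$.
\end{definition}

The cores partition the set of periodic points. They are the sets of transitivity of \cite{ST95}, and the next lemma is standard.

\begin{lemma}\label{dictionary}
For $S=\inner\SC$, the map $\CC\mapsto\inner\CC$ is a bijection from the control sets of $\Sigma$ with nonempty interior onto the cores. In particular, $\Sigma$ is controllable if and only if $S$ is transitive.
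\end{lemma}

\begin{proof}
If $x,y\in\inner\CC$, the open set $S^{-1}y\cap\inner\CC$ is nonempty, so it meets $\SC x$ and $y\in Sx$. Thus $\inner\CC$ lies in a core. Conversely, a core is open and satisfies (ii). It satisfies (i) because it contains every closed trajectory through one of its points, by $\SC S\cup S\SC\subset S$. Hence it lies in the interior of a control set.
\end{proof}

\begin{remark}\label{closure}
The relation $g_2H\in Sg_1H$ says that the open set $g_2^{-1}Sg_1$ meets $H$. Therefore $G/H$ and $G/\cl H$ have the same number of cores.
\end{remark}

\subsection{Solvable subgroups}

The following lemma is a version, for arbitrary open semigroups, of results of Da Silva on linear systems \cite{DS,DS2}.

\begin{lemma}\label{solvable}
Let $s\in S$ fix $x\in G/H$, and let $B\subset G$ be a connected solvable Lie subgroup normalized by $s$. If all eigenvalues of $\Ad(s)|_{\fb}$ have modulus at least $1$, then $Bx\subset Sx$. If all have modulus at most $1$, then $Bx\subset S^{-1}x$.
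\end{lemma}

\begin{proof}
The second assertion is the first one for $S^{-1}$. For the first we prove $B\subset S\langle s\rangle$, where $\langle s\rangle$ is the group generated by $s$. This is clear if $B$ is trivial, and by induction we may assume it for the derived subgroup $B'$.

Put $\sigma=\Ad(s)|_{\fb}$ and take a ball $U\subset\fb$ centered at $0$ with $\exp(U)s\subset S$. The convex sets $U+\sigma U+\dots+\sigma^{j-1}U$ exhaust $\fb$. Otherwise a functional $\ell\neq0$ would be bounded on their union. Then $\sum_j\|\ell\circ\sigma^j\|<\infty$, and $\sigma$ would have an eigenvalue of modulus less than $1$.

The map $Y\mapsto\exp(Y)B'$ is a homomorphism of $(\fb,+)$ onto $B/B'$. So for each $b\in B$ there are $Y_1,\dots,Y_j\in U$ with $t:=(\exp(Y_1)s)\cdots(\exp(Y_j)s)\in bB's^j$. Since $t\in S$, we get $b\in tB's^{-j}\subset S\langle s\rangle$.
\end{proof}

\subsection{Algebraic and reductive groups}

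Let $\Gamma$ be the Zariski closure in $\mathrm{GL}(d,\R)$ of a nonempty semigroup. We use the following classical facts \cite{Bo,BT}. A subalgebra is called {\it split} if it is simultaneously diagonalizable over $\R$.
\begin{itemize}
\item[(A1)] $\Gamma$ is a group with finitely many components.
\item[(A2)] The logarithm of the hyperbolic part of each $\gamma\in\Gamma$ belongs to $\mathrm{Lie}\,\Gamma$.
\item[(A3)] The maximal split subalgebras of $\mathrm{Lie}\,\Gamma$ are conjugate under $\Gamma_e$.
\item[(A4)] If $\Gamma$ is the Zariski closure of a Lie subgroup $H$ with finitely many components, the derived algebra of $\mathrm{Lie}\,\Gamma$ lies in $\fh$.
\end{itemize}

In this paper a {\it reductive group} is a product $G=G_1\times\R^d$, with $G_1$ connected, semisimple and of finite center. Every connected group with reductive Lie algebra whose semisimple part has finite center is covered by one. The representation $(g,v)\mapsto(\Ad(g),\diag(\mathrm{e}^{v_i}))$ has finite kernel, and its image is the identity component of an algebraic group. We use it to pull back the Zariski topology, and write $\widehat H$ for the Zariski closure of $H$ in $G$.

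Take an Iwasawa decomposition $G=KAN^+$, with the factor $\R^d$ included in $A$ (see \cite{Kn} for what follows). Let $\fa^+$ be the open Weyl chamber, $N^-$ the subgroup opposite to $N^+$, and $M$, $M^*$ the centralizer and the normalizer of $\fa$ in $K$. Then $G=N^-M^*AN^+$, and $N^-MAN^+$ is open and dense. For $Z\in\fa$ one has $C(Z)=C(Z)_eM$.

Every $g\in G$ has a Jordan decomposition $g=k\exp Z\exp Y$. Here $k$ generates a relatively compact subgroup, $Z$ is conjugate to an element of $\fa$, $Y\in\fg_1$ is nilpotent, $[Z,Y]=0$, and $\Ad(k)$ fixes $Z$ and $Y$. We call $Z$ the {\it exponent} of $g$, and denote by $\lambda(g)$ its unique conjugate in $\cl\fa^+$. The fixed algebra of $\Ad(k\exp Z)$ is reductive and of maximal rank. If $Y\neq0$, the Jacobson--Morozov theorem gives in this algebra elements $Y^0,Y^-$ with
\begin{equation}\label{triple}
[Y^0,Y]=2Y,\qquad [Y^0,Y^-]=-2Y^-,\qquad [Y,Y^-]=Y^0.
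\end{equation}

\begin{definition}
Let $G$ be any connected Lie group, $R$ its solvable radical, $KAN^+$ an Iwasawa decomposition of $G/R$, and $M$ the centralizer of $\fa$ in $K$. We denote by $m(G)\leq\infty$ the number of components of $M$, or equivalently of the minimal parabolic subgroup $MAN^+$.
\end{definition}

Thus $m(G)=1$ if $G/R$ is trivial, compact or complex, and $m(G)<\infty$ if $G/R$ has finite center. It may be finite for an infinite center too, as for the universal covering of $\mathrm{SU}(2,1)$.

\section{The reductive case}

Throughout this section $G$ is reductive, $S\subset G$ is an open semigroup, $H$ is a closed subgroup and $X=G/H$. We first attach to $S$ a cone and three subgroups, and then use them to find the cores in $X$.

For $g\in G$ define
$$\Lambda_g:=\{Z\in\fa:\ g\exp(tZ)g^{-1}\in S\ \mbox{ for some }t>0\}.$$

\begin{lemma}\label{absorb}
The set $\Lambda_g$ is an open convex cone, possibly empty. Moreover:
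\begin{itemize}
\item[1.] Let $Z\in\Lambda_g$. If $p\in C(Z)_e$, or if $\exp(-tZ)p\exp(tZ)\to e$ as $t\to\infty$, then $p\exp(tZ)\in g^{-1}Sg$ for all large $t$. If $\exp(tZ)p\exp(-tZ)\to e$, then $\exp(tZ)p\in g^{-1}Sg$ for all large $t$.
\item[2.] If $Z\in\fa$ and some $s\in S$ has exponent $\Ad(g)Z$, then $Z\in\Lambda_g$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $g=e$. Openness is clear. Let $\exp(t_0Z)\in S$ with $t_0>0$. For large $t$ and $j=\lfloor t/t_0\rfloor$ we have $\exp(tZ/j)\in S$, hence $\exp(tZ)\in S$. This gives convexity.

1. Choose a neighborhood $V$ of $e$ with $V\exp(t_0Z)\cup\exp(t_0Z)V\subset S$. There is $t_1$ such that
\begin{equation}\label{words}
(V\cap C(Z))^j\exp(tZ)\subset S\qquad\mbox{for all }j\geq1\mbox{ and }t\geq jt_0+t_1.
\end{equation}
This settles the case $p\in C(Z)_e$. In the second case $p\exp(tZ)\in\exp((t-t_0)Z)\exp(t_0Z)V\subset S$ for large $t$, and the third case is symmetric.

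2. We use an approximation argument going back to \cite{SM93}. Write $s=k\exp Z\exp Y$. If $Y\neq0$, then with (\ref{triple}) the element $k\exp(Y-\varepsilon Y^-)$ generates a relatively compact subgroup of $C(Z)$ for every $\varepsilon>0$. Elements of finite order are dense in a compact abelian Lie group. So in all cases $k\exp Y$ is a limit of elements $k'\in C(Z)$ of finite order. For one of them $k'\exp Z\in S$, and a power of this element has the form $\exp(jZ)$.
\end{proof}

By item 2 and openness, some $\Lambda_g$ meets $\fa^+$. After conjugating the Iwasawa decomposition, {\it we assume from now on that $\Lambda:=\Lambda_e$ meets $\fa^+$.} Put
$$\Phi:=SA\cap S^{-1}A\qquad\mbox{and}\qquad\WC:=M^*\cap SA.$$

\begin{lemma}\label{frames}
\begin{itemize}
\item[1.] $\WC$ is a subgroup of $M^*$ contained in $\Phi$, and $S\subset N^-\WC AN^+$.
\item[2.] If $g\in\Phi$, then $\Lambda_g=\Lambda$. In particular, $\Ad(\WC)$ preserves $\Lambda$.
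\item[3.] The exponent of every $s\in S$ equals $\Ad(g)\lambda(s)$ for some $g\in\Phi$, and $\lambda(s)\in\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $Z\in\Lambda_g\cap\fa^+$, $Z'\in\Lambda_{g'}\cap\fa^+$ and $w\in M^*$. We claim that
\begin{equation}\label{bruhat}
S\cap g'N^-wAN^+g^{-1}\neq\emptyset\quad\Longrightarrow\quad S\cap g'wAg^{-1}\neq\emptyset.
\end{equation}
Indeed, multiply $g'n^-wan^+g^{-1}\in S$ on the left by $g'\exp(tZ')(n^-)^{-1}g'^{-1}$ and on the right by $g(n^+)^{-1}\exp(tZ)g^{-1}$. Both factors lie in $S$ for large $t$, by Lemma \ref{absorb}.

1. The set $\WC$ is an open subsemigroup of $M^*$ containing $e$. So it contains $M^*_e$, and it is a subgroup because $M^*/M^*_e$ is finite. If $w\in\WC$, then $S$ meets $w^{-1}A=Aw^{-1}$, whence $w\in S^{-1}A$. The inclusion follows from (\ref{bruhat}) with $g=g'=e$.

2. Take $a,a'\in A$ with $ga\in S$ and $a'g^{-1}\in S$, and put $b_t=(aa')^{-1}\exp(tZ)$. Then
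$$g\exp(tZ)g^{-1}=(ga)\,b_t\,(a'g^{-1})\qquad\mbox{and}\qquad\exp(tZ)=(a'g^{-1})(gb_tg^{-1})(ga).$$
Since $A\subset C(Z)_e$, Lemma \ref{absorb} gives $\Lambda\subset\Lambda_g$ and $\Lambda_g\subset\Lambda$. Finally, $\Lambda_w=\Ad(w)^{-1}\Lambda$ for $w\in M^*$.

3. Write the exponent as $\Ad(g)\lambda(s)$. The open set $\Lambda_g$ contains $\lambda(s)$, so it meets $\fa^+$. We are free to replace $g$ by any element of $gM$. As $S$ meets the dense set $gN^-MAN^+$, by (\ref{bruhat}) we may assume that $ga\in S$ for some $a\in A$. In the same way $ma'g^{-1}\in S$ for some $m\in M$ and $a'\in A$. The product of these two elements shows that $m\in\WC$. Hence $m^{-1}a''\in S$ for some $a''\in A$, and $a''a'g^{-1}\in S$. Thus $g\in\Phi$ and $\lambda(s)\in\Lambda_g=\Lambda$.
\end{proof}

\begin{definition}
The {\it Floquet cone} of $S$ is $\Lambda^+:=\{t\lambda(s):s\in S,\ t>0\}$. Let $\Theta$ be the set of simple roots vanishing at some point of $\Lambda^+$. We denote by $P^{\pm}=LG^{\pm}$ the standard parabolic subgroup and its opposite, where the common Levi factor $L=P^+\cap P^-$ has simple roots $\Theta$ and $G^\pm\subset N^\pm$ are the unipotent radicals.
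\end{definition}

The closure of $\Lambda^+$ is Benoist's limit cone \cite{Be}. The next proposition is close to the theory of the flag type in \cite{ST95}, and to its refinement in \cite{PS1}. We prove it directly, in the form that we need.

\begin{proposition}\label{structure}
\begin{itemize}
\item[1.] $\Lambda^+=\Lambda\cap\cl\fa^+$ and $\Ad(L)\Lambda^+=\Ad(L_e)\Lambda$. The roots of $\fg^+$ are positive on $\Lambda$, and $L=C(Z_0)$ for some $Z_0\in\Lambda^+$.
\item[2.] $G^0:=\WC L_e$ is an open subgroup of $L$, and $G^0=L_e$ if $S$ is connected.
\item[3.] With $G^{\pm,0}:=G^\pm G^0$, there is a compact set $B\subset G^-$ such that
$$G^{+,0}\subset SA,\qquad G^{-,0}\subset S^{-1}A\qquad\mbox{and}\qquad S\subset BG^{+,0}.$$
\end{itemize}
\end{proposition}

\begin{proof}
1. The first equality follows from item 3 of Lemma \ref{frames}. Let $\Theta'\supset\Theta$ be the set of simple roots vanishing somewhere on $\Lambda$. The other simple roots are positive on $\Lambda$. If $\alpha(Z)=0$ with $Z\in\Lambda$, the reflection in $\alpha$ has a representative in $M^*\cap C(Z)_e$, which belongs to $\WC$ by Lemma \ref{absorb}. So the group $W'$ generated by the reflections in $\Theta'$ preserves $\Lambda$. Averaging over $W'$ produces $Z_0\in\Lambda$ at which all of $\Theta'$ vanishes. Hence $Z_0\in\Lambda^+$, $\Theta'=\Theta$ and $L=C(Z_0)$.

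Every point of $\Lambda$ is $W'$-conjugate to one where the roots in $\Theta$ are nonnegative, that is, to a point of $\Lambda^+$. The roots of $\fg^+$ are positive on $\Lambda^+$ and are permuted by $W'$. Since $W'$ is represented in $L_e$ and $L=L_eM$, the remaining assertions follow.

2. By item 1, the roots that are positive on all of $\Lambda$ are exactly those of $\fg^+$. Thus $\WC$ normalizes $\fg^+$ and $\fg^-$, so $\WC\subset P^+\cap P^-=L$. As $N^\pm\subset L_eG^\pm$, Lemma \ref{frames} gives $S\subset G^-G^0G^+$. The $L$-component is a continuous function on $G^-LG^+$, and $S$ meets $A$. If $S$ is connected, this component lies in $L_e$ on all of $S$, and so $\WC\subset L_e$.

3. Let $n^\pm\in G^\pm$, $c\in L_e$ and $w\in\WC$, with $wa=a'w\in S$ for some $a,a'\in A$. Put $z=\exp(tZ_0)$, a central element of $L$. For large $t$, Lemma \ref{absorb} gives
$$(n^+z)(cz)(wa)\in S\cap n^+cwA\qquad\mbox{and}\qquad(a'w)(cz)(zn^-)\in S\cap Awcn^-.$$
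This proves the first inclusion and, on taking inverses, the second.

Now take $a\in S\cap A$ and an open neighborhood $V$ of $e$ with $aV\subset S$. Then $VS\subset a^{-1}S\subset G^-P^+$. In the compact manifold $G/P^+$, the closure of the image of $S$ lies in the image of $VS$, hence in the open cell $G^-P^+/P^+\simeq G^-$. So the $G^-$-components of the elements of $S$ stay in a compact set.
\end{proof}

When $S$ is connected, $G^-$, $G^0$ and $G^+$ are the stable, central and unstable subgroups, in the sense of \cite{AD}, of the linear vector field with derivation $\ad(Z_0)$.

\begin{definition}
A point $y\in X$ is {\it central} if it is fixed by an element $l\in G$ whose exponent lies in $\Ad(L)\Lambda^+$. We denote by $F$ the set of central points.
\end{definition}

The set $F$ is $L$-invariant and depends on $S$ only through $\Lambda^+$. It is nonempty if and only if $\lambda(H)$ meets $\Lambda^+$. Replacing $(S,\fa^+)$ by $(S^{-1},-\fa^+)$ interchanges $G^+$ and $G^-$ and preserves $L$, $G^0$, $\Phi$ and $F$. We call this symmetry {\it time reversal}.

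Let $l$ be as in the definition, with exponent $Z$. By Proposition \ref{structure}, the eigenvalues of $\ad(Z)$ are positive on $\fg^+$ and negative on $\fg^-$, and $l\in C(Z)\subset L$. Hence $l^jn^-l^{-j}\to e$ as $j\to\infty$, uniformly for $n^-$ in compact subsets of $G^-$. Since a power of $l$ lies in $L_e$, for every $y\in F$, $x\in X$ and open subgroup $P'\subset P^+$ we get
\begin{equation}\label{contract}
y\in G^-P'x\quad\Longrightarrow\quad y\in\cl(P'x).
\end{equation}

\begin{lemma}\label{central}
If $y\in F$, then $SAy=Sy$ and $S^{-1}Ay=S^{-1}y$. In particular,
$$G^{+,0}y\subset Sy\qquad\mbox{and}\qquad G^{-,0}y\subset S^{-1}y.$$
\end{lemma}

\begin{proof}
The point $y$ is fixed by some $clc^{-1}$ with $c\in L_e$, $l=k\exp Z\exp Y$ and $Z\in\Lambda$. Passing to a power, we assume $k\in C(Z)_e$. The powers of $k$ stay in a compact subset of $C(Z)_e$. If $Y\neq0$, then $\exp(jY)$ is the conjugate of $\exp Y$ by $\exp(\frac12(\log j)Y^0)$. Hence $k^j\exp(jY)$ is a product of $O(\log j)$ elements of any given neighborhood of $e$ in $C(Z)$. By (\ref{words}), $k^j\exp(jY)\exp(jZ/3)\in S$ for large $j$.

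Let $g\in SA$. Proposition \ref{structure} gives $gc\in SL_e\subset SA$ and $c^{-1}\in AS$. So for large $j$ all three factors in
$$g\,cl^jc^{-1}=\bigl(gc\exp(jZ/3)\bigr)\bigl(k^j\exp(jY)\exp(jZ/3)\bigr)\bigl(\exp(jZ/3)c^{-1}\bigr)$$
belong to $S$, and $gy\in Sy$. The second equality follows by time reversal.
\end{proof}

We can now classify the cores.

\begin{theorem}\label{classification}
Let $G$ be reductive, $S$ an open semigroup and $H$ any closed subgroup.
\begin{itemize}
\item[1.] Central points are periodic. Every core $D$ meets $F$, and $D=\Phi\,(D\cap F)$.
\item[2.] For $y,y'\in F$,
$$y'\in Sy\iff y'\in G^-G^0G^+y\iff y'\in\cl(G^{+,0}y).$$
Hence $D\mapsto\cl(G^{+,0}y)$, with $y\in D\cap F$, is a bijection from the cores onto the closures of the $G^{+,0}$-orbits of central points. A core $D'$ is reachable from $D$ exactly when the image of $D'$ is contained in that of $D$.
\item[3.] If $H$ has finitely many components, each $D\cap F$ is a single $G^0$-orbit.
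\end{itemize}
\end{theorem}

\begin{proof}
1. For $y\in F$, Lemma \ref{central} gives $y\in\Phi y\subset Sy\cap S^{-1}y$. Conversely, let $s\in S$ fix $x$, and take $g\in\Phi$ as in item 3 of Lemma \ref{frames}. The point $y=g^{-1}x$ is fixed by $g^{-1}sg$, whose exponent is $\lambda(s)$. So $y\in F$ and $x\in\Phi y$.

2. The first condition implies the second because $S\subset G^-G^{+,0}$. The second implies the third by (\ref{contract}). If the third holds, the neighborhood $S^{-1}y'$ of $y'$ meets $G^{+,0}y\subset Sy$, and so $y'\in Sy$.

3. The set $D\cap F$ is $G^0$-invariant, because $G^0\subset\Phi\cap L$. Let $y$ and $y'=gy$ belong to it. We may take $H$ to be the stabilizer of $y$. Put $H'=\widehat H_eH$, an open subgroup of $\widehat H$. The double cosets $P^+g\widehat H$ are preimages of semialgebraic orbits, so they are locally closed. The same then holds for the double cosets of the open subgroups $G^{+,0}$ and $H'$. By item 2, $G^{+,0}gH'$ and $G^{+,0}H'$ have the same closure, hence they coincide. After moving $y'$ by an element of $G^0$, we may assume $g\in n^+H'$ with $n^+\in G^+$.

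Let $Z,Z'\in\Ad(L)\Lambda^+$ be exponents of elements fixing $y$ and $y'$. By (A2), both $Z$ and $\Ad(n^+)^{-1}Z'$ lie in the Lie algebra of $Q=\widehat H\cap P^+$. By (A3) there is $q\in Q_e$ such that $\Ad(q(n^+)^{-1})Z'$ commutes with $Z$, and therefore lies in $\fl$. Write $q(n^+)^{-1}=cp$ with $c\in L_e$ and $p\in G^+$. Then $\Ad(p)Z'\in\fl\cap(Z'+\fg^+)=\{Z'\}$, so $p\in C(Z')\cap G^+=\{e\}$. Thus $n^+=c^{-1}q$ and $g\in L_eH'$.

Finally, $\ad(Z)$ is diagonalizable on $\widehat{\fh}$ and its kernel lies in $\fl$. By (A4), $\widehat{\fh}=(\widehat{\fh}\cap\fl)+\fh$, with $\fh$ an ideal. Hence $H'\subset L_eH$ and $y'\in L_ey$.
\end{proof}

In the next theorem the necessity of minimality is due, for semisimple groups, to San Martin and Tonelli \cite{ST99}.

\begin{theorem}\label{transitive}
Let $G$ be reductive and $H$ any closed subgroup. An open semigroup $S$ is transitive on $G/H$ if and only if $\lambda(H)$ meets $\Lambda^+$ and $H$ acts minimally on $G/P^+$ and on $G/P^-$.
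\end{theorem}

\begin{proof}
For any closed subgroup $P$, the action of $H$ on $G/P$ is minimal exactly when the action of $P$ on $X$ is.

Assume that $S$ is transitive. Then $X$ is a core, so there is $y\in F$, fixed by an element $l$ as in the definition. For every $x\in X$ we have $y\in Sx\subset G^-P^+x$, and (\ref{contract}) gives $y\in\cl(P^+x)$. Also $l^{-j}x\in Sy\subset BP^+y$, that is, $x\in(l^jBl^{-j})P^+y$ for all $j$. Since $B\subset G^-$ is compact, $x\in\cl(P^+y)$. So all $P^+$-orbits are dense. By time reversal, so are all $P^-$-orbits.

Conversely, assume the conditions. The compact connected manifold $G/P^+_e$ is a finite regular covering of $G/P^+$. A minimal nonempty closed $H$-invariant subset of it projects onto $G/P^+$, so its translates by deck transformations cover $G/P^+_e$. These translates are minimal, hence equal or disjoint. By connectedness, $H$ is minimal on $G/P^+_e$. Take $y\in F$. Then $Sy\supset P^+_ey$ is dense, so it meets each open set $S^{-1}x$, and $Sy=X$. By time reversal $S^{-1}y=X$. Hence $S$ is transitive.
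\end{proof}

To count the cores, we sort the central points by the signs of their exponents on the tangent space.

\begin{proposition}\label{count}
If $G$ is reductive and $n=\dim G/H$, there are at most $2^nm(G)$ cores.
\end{proposition}

\begin{proof}
Fix a maximal split subalgebra $\fb$ of $\widehat{\fh}$. It normalizes $\fh$. So there are common eigenvectors $v_1,\dots,v_n\in\fg$ of $\ad(\fb)$, with weights $\chi_1,\dots,\chi_n$, that span a complement of $\fh$. For $y=gH\in F$ choose an exponent $Z\in\Ad(L)\Lambda^+$ of an element fixing $y$. By (A2) and (A3) we can choose $f\in g\widehat H$ with $T=\Ad(f)^{-1}Z\in\fb$. Give $y$ the label $\{i:\chi_i(T)\geq0\}$.

Suppose that $y=gH$ and $y'=g'H$, with choices $f$ and $f'$, have the same label $I$. Then $\Ad(f)v_i\in\fp^+$ for $i\in I$, and $\Ad(f')v_i\in\fp^-$ for $i\notin I$. Therefore
$$\fg=\Ad(f')^{-1}\fp^-+\fh+\Ad(f)^{-1}\fp^+.$$
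So $P^-f'Hf^{-1}P^+$ has interior points and meets the dense set $P^-P^+$. It follows that $g'\widehat Hg^{-1}$ meets $P^-P^+$. The latter set is Zariski open, being defined by the condition $\fp^-+\Ad(\cdot)\fp^+=\fg$. Hence $g'Hg^{-1}$ meets it too, which means that $y'\in G^-P^+_ecy$ for some $c\in L$.

Put $O(y)=\cl(P^+_ey)$. By (\ref{contract}), $O(y')\subset cO(y)$. Symmetrically, $O(y)\subset c'O(y')$ for some $c'\in L$. A power of $c'c$ lies in $L_e$ and preserves $O(y)$, so both inclusions are equalities. Thus each label yields at most $|L/L_e|\leq m(G)$ sets $O(y)$. By Theorem \ref{classification}, every core contains a central point $y$, and $O(y)$ determines the core.
\end{proof}

\section{The main result}

We now extend Proposition \ref{count} to all connected Lie groups. The two obstacles are an infinite center and the radical.

\begin{lemma}\label{center}
Let $G$ be connected and semisimple, with $m(G)<\infty$, and let $H$ be closed. An open semigroup has at most $2^{\dim G/H}m(G)$ cores in $G/H$.
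\end{lemma}

\begin{proof}
The center of $G$ lies in $M$. Let $\ZC$ be its intersection with $M_e$. Then $G/\ZC$ has finite center and $m(G/\ZC)=m(G)$. It is enough to show that $\ZC x\subset Sx$ for every periodic $x$. Indeed, distinct cores then project into distinct cores of $G/\ZC H$, to which Remark \ref{closure} and Proposition \ref{count} apply.

First, $\ZC\subset\exp\fj$ for every Cartan subalgebra $\fj$ of $\fg$. Up to conjugation $\fj=\ft\oplus\fa'$, where $\fa'\subset\fa$ and $\ft$ is maximal abelian in the centralizer $\fk'$ of $\fa'$ in $\fk$. The connected subgroup with Lie algebra $\fk'$ contains $M_e$. Since $\fk'$ is a compact Lie algebra, each element of this subgroup is conjugate into $\exp\ft$. The central ones therefore belong to $\exp\ft$.

Let $s\in S$ fix $x$, and write $\Ad(s)=\sigma\mathrm{e}^{\ad(Y)}$ with $\sigma$ semisimple, $Y$ nilpotent and $\sigma Y=Y$. The fixed algebra $\fc$ of $\sigma$ is reductive of maximal rank. The element $Y$ lies in the nilpotent radical $\fu$ of a minimal parabolic subalgebra of $\fc$, and this parabolic subalgebra contains a Cartan subalgebra $\fj$ of $\fg$. Then $\fb=\fj+\fu$ is solvable and contains $Y$. So $\Ad(s)$ preserves $\fb$ and acts on it as the unipotent map $\mathrm{e}^{\ad(Y)}$. By Lemma \ref{solvable}, $\ZC x\subset\exp(\fj)x\subset Sx$.
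\end{proof}

\begin{lemma}\label{radical}
Let $S$ be an open semigroup of a connected Lie group $G$, and $B$ a connected solvable normal Lie subgroup. Let $H$ be any subgroup containing the derived subgroup of $B$. Let $\fv$ be an $\Ad(H)$-invariant subspace with $[\fb,\fb]\subset\fv\subset\fb$ and $\exp\fv\subset H$, and put $d=\dim\fb/\fv$. Then at most $2^d$ cores of $G/H$ project into a given core $E$ of $G/HB$.
\end{lemma}

\begin{proof}
For $z=gHB$ put $V_z=\fb/\Ad(g)\fv$. The formula $v\cdot x=\exp(v)x$ defines a transitive action of the additive group $V_z$ on the fiber over $z$. Each $g\in G$ induces linear isomorphisms $g_*:V_z\to V_{gz}$, and $g(v\cdot x)=(g_*v)\cdot gx$.

Fix $z_0\in E$. Let $\Gamma\subset\mathrm{GL}(V_{z_0})$ be the Zariski closure of the semigroup $\{\tau_*:\tau\in S,\ \tau z_0=z_0\}$. It is a group by (A1). Fix a basis $v_1,\dots,v_d$ that diagonalizes a maximal split subalgebra of $\mathrm{Lie}\,\Gamma$.

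Given a core $D$ over $E$, choose $x\in D$, with projection $z$, and $s,t,t'\in S$ with $sx=x$, $tz_0=z$ and $t'z=z_0$. Split $V_z=V^+\oplus V^-$ according to the eigenvalues of $s_*$ of modulus $\geq1$ and $<1$. These spaces are the images of the corresponding spectral subspaces of $\Ad(s)|_{\fb}$, which are solvable subalgebras. By Lemma \ref{solvable},
\begin{equation}\label{fiber}
V^+\cdot x\subset Sx\qquad\mbox{and}\qquad V^-\cdot x\subset S^{-1}x.
\end{equation}
The map $t_*^{-1}s_*t_*=(t't)_*^{-1}(t'st)_*$ belongs to $\Gamma$. By (A2) and (A3) there are $\gamma\in\Gamma$ and $I\subset\{1,\dots,d\}$ with
$$t_*^{-1}V^+=\gamma\,\mathrm{span}\{v_i:i\in I\}\qquad\mbox{and}\qquad t_*^{-1}V^-=\gamma\,\mathrm{span}\{v_i:i\notin I\}.$$

We show that two cores $D_1,D_2$ with the same set $I$ coincide. Index their data by $1$ and $2$. The condition
$$\delta\,(t_1)_*^{-1}V_1^++(t_2)_*^{-1}V_2^-=V_{z_0}$$
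on $\delta\in\Gamma$ is Zariski open, and it holds for $\delta=\gamma_2\gamma_1^{-1}$. By density it holds for some $\delta=(\tau t_1't_1)_*$ with $\tau\in S$ and $\tau z_0=z_0$. Then $q=t_2\tau t_1'\in S$ maps $z_1$ to $z_2$, and $q_*V_1^++V_2^-=V_{z_2}$. As $qx_1$ and $x_2$ lie in the same fiber, there are $v\in V_1^+$ and $w\in V_2^-$ with $q(v\cdot x_1)=w\cdot x_2$. By (\ref{fiber}), $x_2\in Sx_1$. Exchanging the indices gives $x_1\in Sx_2$, so $D_1=D_2$.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a connected Lie group, $H$ a closed subgroup and $n=\dim G/H$. Every open semigroup of $G$ has at most $2^nm(G)$ cores in $G/H$.
\end{theorem}

\begin{proof}
We may assume $m(G)<\infty$. Let $R=R_0\supset R_1\supset\dots\supset R_p=\{e\}$ be the derived series of the radical. Let $c_j$ be the number of cores in $G/HR_j$, and put $n_j=\dim\fg/(\fh+\fr_j)$.

The action on $G/HR$ factors through $G/R$, where the closure of the image of $H$ has codimension at most $n_0$. By Remark \ref{closure} and Lemma \ref{center}, $c_0\leq2^{n_0}m(G)$.

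Next apply Lemma \ref{radical} to the subgroup $HR_{j+1}$, with $B=R_j$ and $\fv=(\fh\cap\fr_j)+\fr_{j+1}$. Since $\fv=\fr_j\cap(\fh+\fr_{j+1})$, we have $\dim\fr_j/\fv=n_{j+1}-n_j$. Thus $c_{j+1}\leq2^{n_{j+1}-n_j}c_j$. As $n_p=n$, the theorem follows.
\end{proof}

\subsection{Control sets}

We return to the system $\Sigma$, under the standing assumptions of Section 2.1.

\begin{theorem}\label{finitecontrol}
Let $G$ be a connected Lie group.
\begin{itemize}
\item[1.] A system with group $G$ on a manifold of dimension $n$ has at most $2^nm(G)$ control sets with nonempty interior.
\item[2.] If $G$ acts effectively and has a faithful finite dimensional representation, this number is at most $4^n$.
\item[3.] If $m(G)=\infty$, some control-affine system with group $G$ and compact convex control range has infinitely many control sets with nonempty interior.
\end{itemize}
\end{theorem}

\begin{proof}
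1. Combine Lemma \ref{dictionary} and Theorem \ref{main}.

2. A Levi subgroup $KAN^+$ of $G$ is linear and covers $G/R$. Every component of its subgroup $M$ contains an element of $K\cap\exp(i\fa)$, and such elements have order at most two \cite[Theorem 7.53]{Kn}. Hence $m(G)\leq2^{\dim\fa}$, and it remains to see that $\dim\fa\leq n$.

Choose $x\in X$ whose $A$-orbit has maximal dimension, with isotropy algebra $\fh$. Since $\ad(\fa)$ is diagonalizable on $\fg$, there is an $\ad(\fa\cap\fh)$-invariant complement $\fq$ of $\fh$. In the chart $v\in\fq\mapsto\exp(v)x$, each $Z\in\fa\cap\fh$ is the linear field $v\mapsto[Z,v]$, and this linear map annihilates the tangent space of $Ax$ at $x$. If $[Z,v]=v\neq0$ for some such $Z$ and $v$, the $A$-orbit of $\exp(\varepsilon v)x$ would have larger dimension for small $\varepsilon\neq0$. So the fields of $\fa\cap\fh$ vanish near $x$, and everywhere by analyticity. Thus $\fa\cap\fh=0$.

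3. Let $P\subset G$ be the preimage of $MAN^+\subset G/R$. Take $Z\in\fg$ projecting into $\fa^+$ and a basis $Y_1,\dots,Y_d$ of $\fg$. Consider the fields induced by $Z+\sum u_jY_j$, with $|u|\leq\varepsilon$. The base point of $G/P$ is a hyperbolic sink of $Z$, so for small $\varepsilon$ it lies inside a positively invariant ball. The covering $G/P_e\to G/P$ has $m(G)$ sheets. Hence the ball lifts to infinitely many disjoint positively invariant balls, each containing a zero of $Z$. Near such a zero the admissible velocities form a neighborhood of the origin, so the zero is interior to a control set. These control sets are distinct.
\end{proof}

If $G$ is reductive, the {\it Floquet cone of} $\Sigma$ is that of $S=\inner\SC$. Since $S$ is connected, the cone determines $G^\pm$, $P^\pm$, $G^0=L_e$ and $F$. Lemma \ref{dictionary} turns Theorems \ref{classification} and \ref{transitive} into the following statement.

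\begin{theorem}\label{redcontrol}
Let $\Sigma$ be a system on $G/H$ with reductive group $G$ and Floquet cone $\Lambda^+$.
\begin{itemize}
\item[1.] There is a control set with nonempty interior if and only if $\lambda(H)$ meets $\Lambda^+$.
\item[2.] These control sets, ordered by reachability, correspond bijectively to the sets $\cl(G^{+,0}y)$, $y\in F$, ordered by inclusion. If $H$ has finitely many components, they correspond bijectively to the $G^0$-orbits in $F$.
\item[3.] $\Sigma$ is controllable if and only if $\lambda(H)$ meets $\Lambda^+$ and $H$ acts minimally on $G/P^+$ and on $G/P^-$.
\end{itemize}
In particular, two systems with group $G$ and the same Floquet cone are controllable on the same homogeneous spaces. On each such space, controllable or not, their ordered families of control sets with nonempty interior are isomorphic.
\end{theorem}

\begin{remark}
The set $F_{\CC}=F\cap\inner\CC$ plays the role that the central subgroup has in \cite{AD}. The interior of $\CC$ is the union of the trajectories from $F_{\CC}$ to $F_{\CC}$, and it equals $\Phi F_{\CC}$. If $\Phi$ has relatively compact image in $G/G^0$, it follows that $\CC$ is bounded if and only if $F_{\CC}$ is.
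\end{remark}

\begin{remark}
Theorem \ref{redcontrol} reduces these questions, on all homogeneous spaces together, to the knowledge of one cone. We do not claim an algorithm that computes the cone from the vector fields. For nonreductive groups we have obtained the bound, but no classification.
\end{remark}

\subsection{Examples}

The first example shows that the bounds are sharp. The others apply the classification to algebraic and to discrete isotropy groups.

\begin{example}
On the torus $(\R/2\pi\mathbb{Z})^n$ consider
$$\dot\theta_i=\sin(k_i\theta_i)+u_i,\qquad|u_i|\leq1/2,\qquad i=1,\dots,n,$$
with positive integers $k_i$. The flows generate the product $G$ of the $k_i$-fold coverings of $\mathrm{PSL}(2,\R)$, and $m(G)=k_1\cdots k_n$. The set $\{|\sin(k_i\theta_i)|<1/2\}$ consists of $2k_i$ arcs. Each gap between them can be crossed in only one direction, and these directions alternate. So the products of arcs lie in distinct cores, and there are exactly $2^nm(G)$ control sets with nonempty interior. The bound is therefore attained for every $n\geq1$ and every finite value of $m(G)$. For $k_1=\dots=k_n=2$ we get $G=\mathrm{SL}(2,\R)^n$ and $4^n$ control sets.
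\end{example}

\begin{example}
Let $G$ be reductive and $H$ open in $\widehat H$. Conjugate $H$ so that $\fa\cap\fh$ is a maximal split subalgebra of $\fh$. Recall that $G$-conjugate elements of $\fa$ are $M^*$-conjugate, and that $C(Z)\subset L=L_eM$ for $Z\in\Lambda$. By (A2), (A3) and Theorem \ref{redcontrol}, the control sets with nonempty interior correspond to the double cosets
$$G^0wH,\qquad w\in M^*,\qquad\Ad(w)(\fa\cap\fh)\cap\Lambda\neq\emptyset.$$
For parabolic $H$ the last condition always holds, and we recover the parametrization of \cite{ST95}.

For a noncompact case, let $G=\mathrm{SL}(3,\R)$ act on the quadratic forms of signature $(2,1)$ and fixed determinant. Assume $S\neq G$, so that $0\notin\Lambda^+$, and use coordinates in which $A$ is diagonal. Here $\lambda(H)$ is the closed ray through $Z=\diag(1,0,-1)$. If $Z\notin\Lambda^+$, no control set has interior points. If $Z\in\Lambda^+$, the central points are the $L_e$-translates of the forms $\alpha x_1x_3+\beta x_2^2$. These forms make up two $A$-orbits, according to the sign of $\alpha$. If $\Theta=\emptyset$, then $L_e=A$ and there are exactly two control sets with nonempty interior. Otherwise $L_e$ contains $\diag(1,-1,-1)$ or $\diag(-1,-1,1)$, and there is exactly one.
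\end{example}

\begin{example}
Let $H$ be any torsion-free discrete subgroup of $G=\mathrm{PSL}(2,\R)$, and
$$Y_u=\frac12\begin{pmatrix}1&u\\-u&-1\end{pmatrix},\qquad|u|\leq\kappa,\qquad0<\kappa\leq1.$$
The system on $G/H$ describes the unit speed curves of geodesic curvature at most $\kappa$ on a hyperbolic surface. The arc $\{|x_2|\leq|x_1|\}$ of the projective line is positively invariant, so $S\neq G$ and $\Lambda^+=\fa^+$. The central points are the unit vectors tangent to closed geodesics. Two of them lie in the same control set exactly when the corresponding attracting fixed points on the circle have the same $H$-orbit closure.

Hence the number of control sets with nonempty interior is zero if $H$ has no hyperbolic element, two if $H$ is generated by one, and one if $H$ is nonelementary. The system is controllable if and only if the limit set of $H$ is the whole circle, in agreement with the work of Sigalotti and Chitour \cite{SiC} on Dubins' problem.
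\end{example}

\end{document}
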